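# A SELECTION RULE FOR THREE-FREQUENCY RESONANCES

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which three-frequency resonances can lock in a phase oscillator driven by two pulse trains of incommensurate frequencies. The answer depends only on the commutator of the two kicks. If $\kappa$ is its rotation number, a resonance of denominator $N$ has zero width when $N|\kappa|>1$, whatever the motion between pulses. When $N|\kappa|<1$ it has positive width for an open and dense set of oscillators. The generalized Farey tree, which has been conjectured to be universal, is therefore cut off after finitely many nodes on an open set of systems. This set comes arbitrarily close to the circle map in which the tree was observed.

## 1. Introduction

A basic question about a forced nonlinear oscillator is which response frequencies survive a change of parameters. With one external frequency the answer is classical. Every rational rotation number generically occupies a plateau of a devil's staircase, and the Farey tree arranges these plateaux by denominator.

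With two incommensurate external frequencies $f_1$ and $f_2$, the rationals are replaced by the resonances [Baesens et al., 1991]

$$f=\frac{af_1+bf_2}{N},\qquad a,b\in\mathbb Z,\quad N\ge1,\quad \gcd(a,b,N)=1 .$$

We call $N$ the *denominator*. Cartwright et al. [1999] and Calvo et al. [1999] proposed an ordering of these resonances. Take a convergent $p/q$ of $f_2/f_1$ and form repeated mediants of the parents $f_1/q$ and $f_2/p$. This gives a generalized Farey tree with nodes

$$\frac{af_1+bf_2}{aq+bp},\qquad a,b\ge1\ \text{coprime}. \tag{1}$$

Each node should be the widest plateau between its own two parents. They observed this ordering in a doubly kicked circle map, in differential equations and in a circuit, and conjectured that it may be universal.

Later rigorous work has dealt with continuous forcing. Bjerklöv & Jäger [2009] proved that plateaux occur only at resonances and correspond to trapping annuli. Locking is generic in the uniform topology, as was shown by Wang et al. [2019] for generic frequencies and by Zhang [2017] for every irrational frequency. Particular tongues collapse for special forcing functions [Jäger, 2009]. In projective systems the denominators are restricted by gap labelling [Johnson & Moser, 1982], which rests on the underlying linear equation. To our knowledge, no restriction on denominators was known that survives arbitrary small nonlinear perturbations.

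We show that pulsed forcing produces such a restriction. Let $\Gamma$ be the group of increasing homeomorphisms of $\mathbb R$ that commute with $x\mapsto x+1$, with composition written as a product. Consider

$$\dot x=\Omega+g(x,\psi_1,\psi_2),\qquad \dot\psi_j=f_j,\qquad x\mapsto h_j(x)\ \text{ whenever }\psi_j\in\mathbb Z . \tag{2}$$

Here $g$ is smooth and of period one in each argument, and the kicks $h_1,h_2$ belong to $\Gamma$. The response $f(\Omega)=\lim x(t)/t$ is continuous and nondecreasing, and takes every real value. A *plateau* is a value that it takes on an interval of positive length. Define

$$H=h_2h_1h_2^{-1}h_1^{-1},\qquad \kappa=\operatorname{rot}H=\lim_{n\to\infty}H^n(0)/n .$$

We call $N$ *admissible* if there is an increasing sequence $(y_i)_{i\in\mathbb Z}$ with

$$y_{i+N}=y_i+1,\qquad y_{i-1}<H(y_i)<y_{i+1}. \tag{3}$$

Lemma 1 shows that $N$ is admissible when $N|\kappa|<1$, and is not when $N|\kappa|>1$.

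**Theorem.** *Let $f_2/f_1$ be any irrational number, and let $h_1,h_2$ be any kicks.*

*(a) For every $g$, each plateau of Eq. (2) is a resonance with admissible denominator. In particular $N|\kappa|\le1$.*

*(b) Each resonance with admissible denominator is a plateau for a set of $g$ that is open and dense among smooth functions with the uniform norm.*

For the generalized Farey tree this has three consequences:

- If $\kappa\ne0$, every node (1) with $aq+bp>1/|\kappa|$ has exactly zero width, so only finitely many nodes can lock. The condition $\kappa\neq0$ is open, and the conjecture thus fails robustly.
- The circle map of Calvo et al. has two identical sine kicks. An arbitrarily small phase offset between them gives $\kappa\ne0$, at every kick strength up to and including the critical one.
- For their convergent $7/4$ and critical kicks, an explicit offset removes the whole tree, including the first mediant $(f_1+f_2)/11$.

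We reduce Eq. (2) to a mapping in Sec. 2, prove (a) and (b) in Secs. 3 and 4, and treat sine kicks in Sec. 5.

## 2. The Discrete Mapping

We order $\Gamma$ pointwise. It is closed under convex combinations and finite maxima.

**Lemma 1.** *If $N$ is admissible, then so is every smaller positive integer, and $N|\kappa|\le1$. If $N|\kappa|<1$, then $N$ is admissible.*

*Proof.* Put $H_*=\max(H,H^{-1})\ge\mathrm{id}$. If $H$ has a fixed point then so does $H_*$; otherwise $H_*$ equals $H$ or $H^{-1}$. Hence $\operatorname{rot}H_*=|\kappa|$.

The inequalities in (3) say that $H_*(y_i)<y_{i+1}$, and they imply $H_*^N(y_0)<y_0+1$. Conversely, suppose that $H_*^N(y)<y+1$ for some $y$. For small $\varepsilon>0$ the points $y_i=(H_*+\varepsilon)^i(y)$, $0\le i<N$, extended periodically, satisfy (3). Thus $N$ is admissible exactly when $H_*^N(y)<y+1$ for some $y$, and all three assertions follow. ∎

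Exchanging the trains replaces $H$ by $H^{-1}$, so in the proof of the Theorem we may assume $\omega=f_2/f_1<1$. We sample $x$ just after each kick of the first train. Let $P_\psi$ be the map from one sample to the next, where $\psi$ is the initial value of $\psi_2$ modulo 1. Let $\Phi_\psi$ be the flow over the same period with the kicks omitted.

The map $P_\psi$ is continuous in $\psi$ except at $0$ and $1-\omega$, where

$$P_{0+}=h_1\Phi_0,\quad P_{1-}=h_1\Phi_0h_2,\quad P_{(1-\omega)-}=h_1\Phi_{1-\omega},\quad P_{(1-\omega)+}=h_1h_2\Phi_{1-\omega}.$$

We change coordinate by $C_\psi=(1-\psi)\,\mathrm{id}+\psi h_2$, $0<\psi<1$. The new map $C_{\psi+\omega}P_\psi C_\psi^{-1}$, with subscripts taken modulo 1, is continuous at $\psi=0$. At $\psi=1-\omega$ its right and left limits are $h_1h_2Q$ and $h_2h_1Q$, where $Q=\Phi_{1-\omega}C_{1-\omega}^{-1}$. In terms of $\theta=\psi+\omega \bmod 1$ we obtain

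$$(\theta,x)\mapsto(\theta+\omega,\;F_\theta(x)),\qquad F_1=HF_0, \tag{4}$$

with $F_\theta\in\Gamma$ continuous in $\theta\in[0,1]$. We write $\mathcal F_H$ for the set of all such families $F$.

A *history* is a sequence $\boldsymbol\theta=(\theta_n)_{n\in\mathbb Z}$ in $[0,1]$ with $\theta_{n+1}\equiv\theta_n+\omega \pmod 1$. Two histories pass through the discontinuity at time zero: $\boldsymbol\theta^+$, with $\theta_0=0$, and $\boldsymbol\theta^-$, with $\theta_0=1$. They agree at all other times. Apart from these two and their shifts, a history is determined by its phase $\theta_0$ modulo 1. The histories form a compact space on which the shift $\sigma$ is minimal and uniquely ergodic, the invariant measure being Lebesgue measure in $\theta_0$.

Write $F^n=F_{\theta_{n-1}}\cdots F_{\theta_0}$. Over a uniquely ergodic base, $(F^n(x)-x)/n$ converges to a constant $\rho(F)$, uniformly in $x$ and in the history [Herman, 1983; Zhang, 2017]. Splitting an orbit into blocks of length $\ell$ gives

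$$\Big|\rho(F)-\frac1\ell\int_0^1F^\ell(0)\,d\theta_0\Big|\le\frac1\ell . \tag{5}$$

So $\rho$ is continuous, as well as monotone, in $F$. For the oscillator, $f=f_1\rho(F)$.

We say that $F$ is *locked* if $\rho(F-\delta)=\rho(F+\delta)$ for some $\delta>0$. This property is open, and is preserved by changes of coordinate that depend continuously on the phase. The map (4) is continuous and strictly increasing in $\Omega$. By compactness, it is therefore locked exactly when $f$ is constant near $\Omega$.

## 3. Forbidden Resonances

Part (a) follows from the next statement and Lemma 1, since the denominator of $(a+b\omega)/N$ divides $N$.

**Proposition.** *If $F\in\mathcal F_H$ is locked, then $N\rho(F)\in\mathbb Z+\omega\mathbb Z$ for some admissible $N$.*

We shall show that a locked system has a definite number $N$ of trapping sheets, and then that the jump $H$ cannot carry one sheet as far as the next. The sheets take the place of the trapping annulus of Bjerklöv & Jäger [2009].

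A *$\delta$-frame with $N$ sheets*, over a history and on an interval of times $n$, is a collection of nonempty closed intervals $I_i(n)$, $i\in\mathbb Z$, such that

$$I_i(n)<I_{i+1}(n),\qquad I_{i+N}(n)=I_i(n)+1,\qquad F_{\theta_n}(I_i(n))+[-\delta,\delta]\subset I_i(n+1).$$

Here $I<J$ means that every point of $I$ lies below every point of $J$. If sheets of two frames over the same history meet at some time, then they meet at all later times, and their intersections satisfy the same inclusion.

**Lemma 2.** *If $\rho(F-\delta_0)=\rho(F+\delta_0)$, there are $\delta_0$-frames with one sheet on arbitrarily long time intervals.*

*Proof.* Put $F_\pm=F\pm\delta_0$. Suppose that, for some $n$ and some history, $F_+^n(x)>F_-^n(x)+1$ for every $x$. This then holds on an open set of histories, which every orbit visits with positive frequency. On each of a positive density of disjoint blocks of length $n$, an orbit of $F_+$ gains a full turn on an orbit of $F_-$. By monotonicity it never loses a full turn once gained. Hence $\rho(F_+)>\rho(F_-)$, a contradiction.

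So for each $n$ there is an $x$ with $F_+^n(x)\le F_-^n(x)+1$. The inequality is strict at all earlier times, and $I_i(j)=[F_-^j(x),F_+^j(x)]+i$, $0\le j<n$, is a frame. ∎

For $0<\delta\le\delta_0$, let $N(\delta)$ be the largest number of sheets that $\delta$-frames can have on arbitrarily long time intervals. It is nonincreasing in $\delta$, and $1\le N(\delta)\le1/(2\delta)$. We may therefore fix $\delta<\delta'$ with $N(\delta)=N(\delta')=N$. Then:

- There is a $T$ such that no $\delta$-frame with $N+1$ sheets lasts for $T$ steps.
- Every history carries a $\delta'$-frame with $N$ sheets defined for all time.

The first statement is the definition of $N(\delta)$. For the second, take a limit of longer and longer frames, suitably shifted and reindexed. Neighbouring sheets cannot touch in the limit, because they would then overlap at the next time. This gives one history with a frame for all time. Its shifts are dense, so a further limit gives every history.

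From now on, "frame" means a $\delta$-frame with $N$ sheets. Put $L=2T$.

**Lemma 3.** *Let $I,J$ be frames on $[-T,T]$ over the same history. There is an integer $s$ such that $I_i(0)$ meets $J_j(0)$ exactly when $j=i+s$. Among sheets of frames on $[-L,L]$, meeting at time $0$ is an equivalence relation.*

*Proof.* If $I_i(0)$ meets no sheet of $J$, then $I_i$ met none during $[-T,0]$. Adding $I_i$ and its integer translates to $J$ gives $N+1$ sheets on $[-T,0]$, which is impossible.

If $I_i(0)$ meets two sheets $J_j$ and $J_{j'}$, replace $I_i$ by $I_i\cap J_j$ and $I_i\cap J_{j'}$, and do likewise for its translates. This gives $N+1$ sheets on $[0,T]$, which is also impossible.

The same holds with $I$ and $J$ exchanged. Meeting is thus an order-preserving bijection of $\mathbb Z$, that is, a translation.

For frames on $[-L,L]$, this applies at every time in $[-T,T]$, with the same $s$ because intersections persist. The unions $I_i\cup J_{i+s}$ then form a frame on $[-T,T]$. A sheet of a third frame meets just one of these unions, which proves transitivity. ∎

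*Proof of the Proposition.* We proceed in three steps.

*Numbering the sheets.* The words $w=(\theta_{-L},\dots,\theta_L)$ that occur in histories form finitely many disjoint closed arcs, each parametrized by $\theta_0$. Over each word, the equivalence classes of Lemma 3 form an ordered copy of $\mathbb Z$.

A $\delta'$-frame over $w$ is a $\delta$-frame over all nearby words, so its indices number the classes throughout a neighbourhood of $w$. Two such numberings differ by a constant where both are defined, since their difference is decided by which of the fixed intervals $I_i(0)$ and $J_j(0)$ meet.

Cover each arc by finitely many such neighbourhoods, with only consecutive ones overlapping. Reindex each frame in turn to agree with the preceding one. The classes are now numbered consistently along each arc.

*The rotation number.* For a frame $I$ over $\boldsymbol\theta$, let $\nu_n$ be the number of the class of $I_0(n)$ over the word centred at time $n$. Since intersections persist,

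$$m(\sigma^n\boldsymbol\theta)=\nu_{n+1}-\nu_n$$

does not depend on the frame. The integer $m(\boldsymbol\theta)$ depends only on $(\theta_{-L},\dots,\theta_{L+1})$. Computing it with a $\delta'$-frame shows that it is locally constant in this word. Thus $m$ is a step function of $\theta_0$ on the circle, with jumps only at the points $j\omega$, $-L-1\le j\le L$.

Only finitely many frames were used for the numbering, so $I_0(n)$ lies within a bounded distance of $\nu_n/N$. An orbit starting in $I_0(0)$ stays in $I_0(n)$. Hence

$$N\rho(F)=\int_0^1m\,d\theta_0\in\mathbb Z+\omega\mathbb Z .$$

*Crossing the discontinuity.* The jump of $m$ at $j\omega$ is $m(\sigma^j\boldsymbol\theta^+)-m(\sigma^j\boldsymbol\theta^-)$, and the jumps of a step function on the circle add up to zero. For frames $I^\pm$ over $\boldsymbol\theta^\pm$, the sum telescopes to

$$\nu^+_{L+1}-\nu^+_{-L-1}=\nu^-_{L+1}-\nu^-_{-L-1}. \tag{6}$$

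The two histories have the same word at time $-L-1$, and also at time $L+1$. Reindex $I^-$ so that $I_i^-$ meets $I_i^+$ at time $-L-1$. By Eq. (6) they also meet at time $L+1$, and so by Lemma 3

$$I^+_{i-1}(L+1)<I^-_i(L+1)<I^+_{i+1}(L+1). \tag{7}$$

The maps applied before time $0$ agree, so we can choose $x_i\in I_i^+(0)\cap I_i^-(0)$ with $x_{i+N}=x_i+1$. Then $y_i=F_0(x_i)$ lies in $I_i^+(1)$, while $H(y_i)=F_1(x_i)$ lies in $I_i^-(1)$. From time $1$ onwards the maps agree again, and they are increasing. Therefore (7) gives $y_{i-1}<H(y_i)<y_{i+1}$, and $N$ is admissible. ∎

## 4. Permitted Resonances

We first build one locked system for each permitted resonance, and then show that a conjugate of it lies close to any unlocked system with that rotation number. Perturbing an unlocked system into a conjugate of a model is the strategy of Avila et al. [2012] and Zhang [2017]. Here the jump $H$ has to be kept fixed. We do this with a maximum formula, similar to those used for sub-actions in ergodic optimization.

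**Lemma 4.** *If $N$ is admissible and $a,b\in\mathbb Z$, there is a locked $K\in\mathcal F_H$ with $\rho(K)=(a+b\omega)/N$.*

*Proof.* By (3), the intervals with endpoints $y_i$ and $H(y_i)$ are pairwise disjoint. After a fixed change of coordinate we may assume that $y_i=i/N$, and that $H(y_i)$ is interior to $J_i=i/N+[-1/(4N),1/(4N)]$.

Choose $S\in\Gamma$, commuting with translation by $1/N$, that contracts each $J_i$ so strongly towards $i/N$ that $S(J_i)$ and $HS(J_i)$ are both interior to $J_i$. Put

$$Z_\theta(x)=S\Big(x-\frac{b(\theta-\omega)}N\Big)+\frac aN,\qquad K_\theta(x)=(1-\theta)Z_\theta(x)+\theta\,H\Big(Z_\theta(x)+\frac bN\Big).$$

Since $Z_1+b/N=Z_0$, we have $K_1=HK_0$.

The map $K_\theta$ sends $J_i+b(\theta-\omega)/N$ into the interior of $J_{i+a}+b\theta/N$. If the next phase is $\theta'=\theta+\omega-e$, with $e\in\{0,1\}$, this last interval equals $J_{i+a+be}+b(\theta'-\omega)/N$. The case $e=1$ occurs with frequency $\omega$, so $\rho(K)=(a+b\omega)/N$. The inclusions persist for $K\pm\delta$ with $\delta$ small, so $K$ is locked. ∎

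**Lemma 5.** *Let $F,K\in\mathcal F_H$ satisfy $\rho(F-\delta)<\rho(K)<\rho(F+\delta)$. There is a family $X_\theta\in\Gamma$, continuous on the circle, such that $G_\theta=X_{\theta+\omega}K_\theta X_\theta^{-1}$ belongs to $\mathcal F_H$ and $F-\delta\le G\le F+\delta$.*

*Proof.* First conjugate $K$ by a continuous family equal to $F_0^{-1}K_0$ at phase $0$ and to the identity at phase $\omega$. This arranges that $K_0=F_0$ and $K_1=F_1$.

Write $F^\pm=F\pm\delta$. For a continuous function $s\le0$ on the circle and $n\ge0$, define

$$A_n(\boldsymbol\theta)=F^-_{\theta_{-1}}\cdots F^-_{\theta_{-n}}\,\big(\mathrm{id}+s(\theta_{-n})\big)\,\big(K_{\theta_{-1}}\cdots K_{\theta_{-n}}\big)^{-1},$$

$$B_n(\boldsymbol\theta)=\big(F^+_{\theta_{n-1}}\cdots F^+_{\theta_0}\big)^{-1}\big(\mathrm{id}+s(\theta_n)\big)\,K_{\theta_{n-1}}\cdots K_{\theta_0}.$$

By the hypothesis, $A_n-\mathrm{id}$ and $B_n-\mathrm{id}$ tend uniformly to $-\infty$. Hence $A=\max_nA_n$, $B=\max_nB_n$ and $X=\max(A,B)$ are finite maxima. They lie in $\Gamma$ and depend continuously on the history.

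The definitions give

$$A_{n+1}(\sigma\boldsymbol\theta)K_{\theta_0}=F^-_{\theta_0}A_n(\boldsymbol\theta),\qquad B_n(\sigma\boldsymbol\theta)K_{\theta_0}=F^+_{\theta_0}B_{n+1}(\boldsymbol\theta). \tag{8}$$

Put $B'=\max_{n\ge1}B_n$. Since $A_0=B_0$, we have

$$X(\boldsymbol\theta)=\max\big(A(\boldsymbol\theta),B'(\boldsymbol\theta)\big),\qquad X(\sigma\boldsymbol\theta)K_{\theta_0}=\max\big(F^-_{\theta_0}A(\boldsymbol\theta),F^+_{\theta_0}B'(\boldsymbol\theta)\big).$$

Therefore

$$F^-_{\theta_0}X(\boldsymbol\theta)\le X(\sigma\boldsymbol\theta)K_{\theta_0}\le F^+_{\theta_0}X(\boldsymbol\theta),$$

which is the required bound on $G$.

It remains to choose $s$ so that $X$ depends only on the phase modulo 1. For $s=0$ there are integers $M\ge0$ and $n_0\ge2$ such that $A_n,B_n\le\mathrm{id}+M$ for all $n$, and $A_n,B_n\le\mathrm{id}$ for $n\ge n_0$. Take $s(0)=s(\omega)=0$, and $s(j\omega)=-M$ for all other $|j|\le n_0+1$.

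We claim that $A=B=\mathrm{id}$ at $\boldsymbol\theta^\pm$ and at $\sigma\boldsymbol\theta^\pm$. The terms with $n=0$ equal the identity. Those with $n\ge n_0$, or with $s=-M$, are at most the identity. The only others are

$$A_1(\sigma\boldsymbol\theta^\pm)=F^-_{\theta_0}K_{\theta_0}^{-1},\qquad B_1(\boldsymbol\theta^\pm)=(F^+_{\theta_0})^{-1}K_{\theta_0},$$

and these are at most the identity because $K=F$ at $\theta_0=0,1$. This proves the claim.

Now $A(\sigma^j\boldsymbol\theta^+)=A(\sigma^j\boldsymbol\theta^-)$ for every $j$. For $j\le0$ the maps at time zero do not enter the definition, and for $j\ge1$ the equality follows from the claim and Eq. (8) by induction. The same argument with time reversed applies to $B$. So $X$ is a continuous function on the circle. Finally $X_\omega=\mathrm{id}$, which gives $G_1=HG_0$. ∎

*Proof of part (b).* Suppose that the resonance $r$ is a plateau for $g$, on an interval of length $\lambda$. By comparison of solutions, it remains one for every $\tilde g$ with $|\tilde g-g|<\lambda/3$. This proves openness.

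For density, suppose that $r$ has admissible denominator and is not a plateau for $g$. Take the unique $\Omega$ with $f(\Omega)=r$. The corresponding map satisfies $\rho(F-\delta)<r/f_1<\rho(F+\delta)$ for every $\delta>0$. Lemmas 4 and 5 give a locked $G\in\mathcal F_H$, within $\delta$ of $F$, with rotation number $r/f_1$. We must realize it, up to an error too small to unlock it, by a small change of $g$.

Return to the phase $\psi$ and write $G=F\varphi$. Since $F$ and $G$ have the same jump, $\varphi_\psi$ is continuous on the circle. It tends uniformly to the identity as $\delta\to0$.

Measure time $\tau\in(0,1)$ in periods of the first train. Let $U_{\tau,\psi}$ be $C_\psi^{-1}$ followed by the evolution from time $0$ to time $\tau$. It is continuous in $\psi$ except at $\psi=1-\omega\tau$. Put $\tau_1=1/3$ and $\tau_2=2/3$. Fix a continuous function $0\le\beta(\psi)\le1$ that vanishes near $1-\omega\tau_1$ and equals $1$ near $1-\omega\tau_2$. Define

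$$\varphi_1=(1-\beta)\,\mathrm{id}+\beta\varphi,\qquad \varphi_2=\varphi\varphi_1^{-1},\qquad \chi_j=U_{\tau_j}\varphi_jU_{\tau_j}^{-1}.$$

Each $\chi_j$ is continuous in $\psi$, equals the identity near $\psi=1-\omega\tau_j$, and tends to the identity as $\delta\to0$. Applying $\chi_j$ to the oscillator at time $\tau_j$, for $j=1,2$, changes the return map from $F$ to $F\varphi_2\varphi_1=G$. Since locking is open, we may mollify the $\chi_j$ into smooth families of diffeomorphisms with these same three properties, keeping the return map locked at $r/f_1$.

Choose a short time interval starting at $\tau_j$, independent of $\delta$, in which no kick falls for any $\psi$ with $\chi_j\ne\mathrm{id}$. Let $\mu(\tau)$ be a smooth step from $0$ to $1$ inside it, and let $\Phi^\tau$ be the flow from $\tau_j$ to $\tau$. The curves

$$\tau\mapsto\Phi^\tau\big((1-\mu(\tau))x+\mu(\tau)\chi_j(x)\big)$$

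are the trajectories of a smooth equation, and their net effect is that of applying $\chi_j$ at time $\tau_j$. The new vector field differs from the old one by $(\Phi^\tau)'\,\mu'\,(\chi_j(x)-x)$. This difference vanishes outside the chosen interval and tends uniformly to zero with $\delta$. ∎

## 5. The Sine Circle Map

We now take $g=0$ and

$$h_1(x)=x-\frac k{2\pi}\sin2\pi x,\qquad h_2(x)=x-\frac k{2\pi}\sin(2\pi x-2\gamma),\qquad 0<k\le1 .$$

For $\gamma=0$ this is the quasiperiodically forced circle map of Calvo et al. [1999], which is critical at $k=1$.

Put $2\pi x=u+\gamma$, $c=\cos u$ and $s=\sin u$. The sum-to-product formulae give $h_2h_1(x)-h_1h_2(x)=kE(u)/\pi$, where

$$E=\cos u'\sin\gamma'-c\sin\gamma,\qquad u'=u-ks\cos\gamma,\qquad \gamma'=\gamma+kc\sin\gamma .$$

This difference is the displacement of $H$ at the point $h_1h_2(x)$. Hence $\kappa$ lies between the minimum and the maximum of $kE/\pi$. As $E$ is even, we need only consider $0\le u\le\pi$.

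**Corollary 1.** *If $\gamma>0$ and $2\gamma+k\sin\gamma<\pi$, then $\kappa>0$. For every irrational frequency ratio, only finitely many nodes of any generalized Farey tree are then plateaux.*

*Proof.* Write

$$E=(\cos u'-c)\sin\gamma'+c\,(\sin\gamma'-\sin\gamma). \tag{9}$$

We have $0\le u'\le u$ and $0<\gamma'<\pi-\gamma$. The first term is therefore nonnegative, and is positive when $c=0$. Also $\sin\gamma'-\sin\gamma$ has the sign of $c$, so the second term is positive when $c\ne0$. Thus $E>0$ and $\kappa>0$. Since the node (1) has denominator $aq+bp$, part (a) applies. ∎

For weak kicks, expanding Eq. (9) gives $\kappa=k^2\sin(2\gamma)/(2\pi)+O(k^3)$. The cut-off then lies at $N\approx2\pi/(k^2\sin2\gamma)$.

**Corollary 2.** *Let $k=1$ and $\sin\gamma=3/5$, with $0<\gamma<\pi/2$. Then $\kappa>1/11$. For every irrational frequency ratio with convergent $7/4$, such as $\sqrt3$, no node of the tree between $f_1/4$ and $f_2/7$ is a plateau.*

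*Proof.* All the nodes have denominator at least $11$. Since $0.288>\pi/11$, it suffices to show that $E\ge0.288$. Here $u'=u-0.8s$ and $\gamma'=\gamma+0.6c$.

Suppose first that $c\ge0$. Concavity of the sine gives $\sin(u-ts)\ge(1-t)s$ for $0\le t\le1$, so

$$\cos u'-c=\int_0^{0.8}s\sin(u-ts)\,dt\ge0.48s^2 .$$

Also $\sin(\gamma+0.6)=0.6\cos0.6+0.8\sin0.6>0.94$. By concavity, $\sin\gamma'\ge0.6+0.34c$. Equation (9) now gives $E\ge0.288s^2+0.34c^2\ge0.288$.

Suppose next that $c=-d\le0$, so that $E=\cos u'\sin\gamma'+0.6d$. By concavity, and since $\sin0.8>0.7$,

$$\cos u'=-d\cos(0.8s)+s\sin(0.8s)\ge0.7(1-d^2)-d,$$

$$0.6(1-d)\le\sin\gamma'\le0.6-0.48d .$$

If $d\le1/2$, then $\cos u'\ge0.7-1.35d>0$, and

$$E\ge0.6\,(0.7-1.05d+1.35d^2)>0.29 .$$

If $d\ge1/2$, then $\cos u'\ge1-2d$, and

$$E\ge(1-2d)(0.6-0.48d)+0.6d=0.6-1.08d+0.96d^2>0.29 .$$

This covers all cases. ∎

The loss of the tree does not require the loss of the staircase. Since $\kappa$ is continuous in $\gamma$ and vanishes at $\gamma=0$, some smaller offset gives $1/11<\kappa<1/7$. By part (b), an arbitrarily small smooth $g$ then makes plateaux of both parents, $f_1/4$ and $f_2/7$. It can do the same for any finite selection of the combination tones $af_1+bf_2$, which are dense between them. By part (a), every node of the tree still has zero width.

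## 6. Discussion

When two pulse trains have incommensurate frequencies, their pulses come arbitrarily close together, in both orders. A locked response must keep its sheets apart whichever pulse arrives first. The commutator measures the effect of the order, and so limits the number of sheets. The bound $N|\kappa|\le1$ may be viewed as a dynamical refinement of the inequality $|\kappa|\le1$, which holds for every commutator [Milnor, 1958; Wood, 1971]. The Proposition applies to any forced circle map with a single jump. For example, $x\mapsto h(x)+\Omega+\beta\theta$, with sawtooth forcing $\theta\in[0,1)$ and $|\beta|\ge1/2$, can lock only to combination tones, for every $h\in\Gamma$.

The exact vanishing of widths belongs to instantaneous pulses, but it has a counterpart for short ones. Suppose that, as the pulse duration tends to zero, the stroboscopic maps converge boundedly to $P_\psi$ for almost every $\psi$. By Eq. (5) the responses converge at each $\Omega$. The limiting staircase passes through a forbidden resonance at a single point, so the width of that resonance tends to zero.

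Our results do not contradict the observations of Calvo et al. [1999]. Their circle map has $H=\mathrm{id}$, for which every denominator is admissible, and we have not determined the order of its plateau widths. What the Theorem shows is that the complete generalized Farey hierarchy, if present there, is destroyed by arbitrarily small changes of one kick. It therefore cannot be universal among three-frequency systems. The restriction $N|\kappa|\le1$ holds instead throughout the class (2), for all irrational frequency ratios. An experiment with two differently shaped pulse trains could test it, since $\kappa$ can be computed from the two phase response curves alone.
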